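\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pv}{\mathrm{p.v.}\!\oint}
\newcommand{\Te}{T_{\mathrm e}}
\DeclareMathOperator{\pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A short proof of the Pfaffian formula for flat ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Fredholm Pfaffian formula of Ortmann, Quastel and Remenik for the asymmetric simple exclusion process with flat initial data, by polynomial interpolation in a finite six-vertex model. The formula is obtained at every site and for every value of the transform variable, with some errors in the kernel corrected.
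\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the asymmetric simple exclusion process (ASEP) on $\zz$ started from the \emph{flat} configuration, which has a particle at every second site. Ortmann, Quastel and Remenik \cite{OQR17} showed that a certain generating function of its height is a Fredholm Pfaffian. Their result is a microscopic counterpart of a formula which Le Doussal and Calabrese \cite{LDC} had derived for the KPZ equation by the replica method.

The proof in \cite{OQR17}, the only one we know of, is long. It begins with the moment formula for half-flat data of \cite{OQR16}, itself the outcome of duality, a contour integral ansatz and an expansion of nested contours. The observation point is then sent into the flat region. This requires classifying the residues crossed in an integral of arbitrary dimension, recognizing their sum as a product of three Pfaffians, and merging these into one.

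Here we start from the Pfaffian and verify it. Time enters the Pfaffian only through a factor $e^{-(q-p)t(1-u)/(1+u)}$, which we replace by a finite product $\prod_{i=1}^n(u+z_i)/(1+z_iu)$. We replace ASEP by a six-vertex model on a triangle, with the same parameters $z_1,\dots,z_n$. Both sides become symmetric rational functions of the $z_i$, and they are determined by values which can be read off directly. The one substantial step is to locate the poles of the Pfaffian side, and this is a residue computation in a single variable. Neither duality nor any result of \cite{OQR16,OQR17} is used.

Several of the ideas are borrowed. The form of the kernel is due to \cite{OQR17}, and its connection with Schur's Pfaffian to \cite{LDC}. The interpolation method is that of Korepin and Izergin \cite{Kor,Ize}. It was applied to Pfaffians on triangular domains by Kuperberg \cite{Kup}, and to the half-space stochastic six-vertex model in \cite{GGMW}. That an alternating state can be encoded by a diagonal solution of the reflection equation \cite{Che,Skl} is known from the XXZ chain \cite{Poz,PPV}. Our finite product is a Miwa shift for the BKP hierarchy \cite{DJKM}, and \eqref{eq:GLM} below is an equation of dressing type \cite{ZS}. For the stochastic six-vertex model and its ASEP limit see \cite{GS,BCG,Agg}.

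\medskip
\noindent{\bf Outline.} Section \ref{sec:main} states the Pfaffian formula and a moment formula for the discrete model. Section \ref{sec:poles} locates the poles. Section \ref{sec:interp} carries out the interpolation and passes to ASEP. Section \ref{sec:gen} identifies the result with the Fredholm Pfaffian.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

Fix $0<p<q$ with $p+q=1$, and put
\[\tau=p/q,\qquad\theta=\tau^{1/2},\qquad\gamma=q-p.\]
We describe ASEP by its height function $h(t,x)$, $x\in\zz$, a path with increments $\pm1$. Each local minimum (valley) rises by $2$ at rate $q$, and each local maximum (peak) drops by $2$ at rate $p$. Flat initial data means $h(0,x)=0$ for even $x$ and $h(0,x)=-1$ for odd $x$. These are the conventions of \cite{OQR17}. We write $(a;\tau)_n=\prod_{j=0}^{n-1}(1-a\tau^j)$, $m_\tau!=(\tau;\tau)_m/(1-\tau)^m$, and
\[\exp_\tau(z)=\sum_{m\ge0}\frac{\theta^{m(m-1)/2}}{m_\tau!}z^m.\]
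For a $2\times2$ matrix kernel with $K(\lambda_1,\lambda_2)=-K(\lambda_2,\lambda_1)^{\sf T}$, the Fredholm Pfaffian \cite{Rai} is
\begin{equation}\label{eq:fred}
\pf[J-K]_{L^2(\rr_{\ge0})}=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\rr_{\ge0}^k}d\vec\lambda\,\pf\big[K(\lambda_i,\lambda_j)\big]_{i,j=1}^k .
\end{equation}

Let
\[\kappa(u)=\frac{1-u}{1+u},\qquad Q_v(u)=\frac{u-v}{1-uv}=\frac{\kappa(v)-\kappa(u)}{\kappa(v)+\kappa(u)},\qquad Q_\infty(u)=\frac1u.\]
We use two classical identities, due to Schur \cite{Sch} and de Bruijn \cite{dB}:
\begin{gather}
\Delta_k(u_1,\dots,u_k):=\prod_{i<j}Q_{u_i}(u_j)=\pf\big[Q_{u_i}(u_j)\big]_{i,j=1}^k,\label{eq:schur}\\
\int_{0<\lambda_1<\dots<\lambda_k}\!\!d\vec\lambda\,\det[f_i(\lambda_j)]_{i,j=1}^k=\pf\bigg[\int_{\rr^2_{\ge0}}d\lambda\,d\lambda'\sgn(\lambda'-\lambda)f_i(\lambda)f_j(\lambda')\bigg]_{i,j=1}^k,\label{eq:bruijn}
\end{gather}
where $f_i\in L^1(\rr_{\ge0})$. For odd $k$ the skew matrices are bordered by a last column, with entries $1$ in \eqref{eq:schur} and $\int f_i$ in \eqref{eq:bruijn}.

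\subsection{Fredholm Pfaffian formula}

Fix $t\ge0$, $x\in\zz$, $\zeta\in\cc$ and an auxiliary parameter $\beta>0$. For $\Re s\ge\frac12$, $\lambda\ge0$ and $y$ near the unit circle, set
\begin{gather*}
\psi(s,\lambda,y)=(-\zeta)^s\tau^{-\beta s^2}y^x\,\kappa(\theta^sy)\,\frac{(-\theta^{-s}y;\tau)_\infty}{(-\theta^sy;\tau)_\infty}\,
e^{-\lambda\kappa(\theta^sy)+\gamma t\left[\frac1{1+\theta^{-s}y}-\frac1{1+\theta^sy}\right]},\\
\check\psi(\omega,\lambda,y)=\frac1{2\pi\I}\int_{1+\I\rr}ds\,e^{s\omega}\psi(s,\lambda,y),
\end{gather*}
with $\arg(-\zeta)\in(-\pi,\pi]$, and $\psi=0$ if $\zeta=0$. Define also
\begin{align*}
F_1(z,y)&=\frac1{y^2-1}\sum_{m\ge1}(-z)^m\frac{(1-\tau)^{2m}\tau^{(\frac12+2\beta)m^2-\frac12m}}{(\tau y^2;\tau)_m(\tau/y^2;\tau)_m},\\
F_2(z_1,z_2;\sigma_1,\sigma_2)&=\sum_{m_1,m_2\ge1}(-\sigma_1\sigma_2)^{m_1\wedge m_2+1}\sgn(\sigma_1m_1-\sigma_2m_2)\prod_{i=1}^2(-z_i)^{m_i}\frac{\tau^{(\frac14+\beta)m_i^2-\frac14m_i}}{(m_i)_\tau!},\\
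F_3(z)&=-\sum_{m\ge1}(-z)^m\frac{\tau^{(\frac14+\beta)m^2-\frac14m}}{m_\tau!}.
\end{align*}
Throughout, $\sigma,\sigma',\sigma_i$ range over $\{-1,1\}$ and circles are oriented counterclockwise.

\begin{thm}\label{thm:main}
For flat ASEP and every $\zeta\in\cc$,
\begin{equation}\label{eq:main}
\ee\Big[\exp_\tau\big(\zeta\tau^{\frac12h(t,x)}\big)\Big]=\pf[J-K]_{L^2(\rr_{\ge0})},
\end{equation}
both sides being absolutely convergent, where
\begin{align*}
K_{1,1}(\lambda_1,\lambda_2)&=\int_{\rr^2}d\vec\omega\,\frac1{\pi\I}\,\pv_{|y|=1}dy\,\check\psi(\omega_1,\lambda_1,y)\check\psi(\omega_2,\lambda_2,\tfrac1y)F_1(e^{-\omega_1-\omega_2},y)\\
&\quad+\frac12\sum_{\sigma_1,\sigma_2}\int_{\rr^2}d\vec\omega\,\check\psi(\omega_1,\lambda_1,\sigma_1)\check\psi(\omega_2,\lambda_2,\sigma_2)F_2(e^{-\omega_1},e^{-\omega_2};\sigma_1,\sigma_2),\\
K_{1,2}(\lambda_1,\lambda_2)&=-K_{2,1}(\lambda_2,\lambda_1)=\frac12\sum_\sigma\int_\rr d\omega\,\check\psi(\omega,\lambda_1,\sigma)F_3(e^{-\omega}),\\
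K_{2,2}(\lambda_1,\lambda_2)&=\tfrac12\sgn(\lambda_2-\lambda_1).
\end{align*}
\end{thm}

\begin{rem}
The case $x=0$, $|\zeta|<\tau^{1/4}$ is Theorem 2.1 of \cite{OQR17}, \emph{with corrections}. (We refer to the arXiv version.) The statement printed there cannot hold literally: at $t=0$ its right side has $\tau^{-3/4}$ as the coefficient of $\zeta$, while its left side has $1$. The changes are these.
\begin{enumerate}
\item[(i)] In $\psi$, the factor $\tau^{3s/4-1}/y$ is removed and $t$ becomes $\gamma t$.
\item[(ii)] In $F_1$, the factor $(1+y^2)\tau^{-m}$ becomes $\tau^{-m/2}$. The measure $dy/(y^2-1)$ is odd under $y\mapsto1/y$, which makes $K_{1,1}$ antisymmetric; the measure $(1+y^2)\,dy/(y^2-1)$ is not.
\item[(iii)] The sign of $F_2$ is reversed.
\item[(iv)] The $s$ contour is $1+\I\rr$ rather than $\I\rr$, which runs through singularities of $\psi$.
\end{enumerate}
As a check, take $t=x=0$ in \eqref{eq:main}. Then $F_1$, $F_2$ and $F_3$ contribute $-\frac{\theta}{2\tau}$, $-\frac{\theta(1-\tau)}{2\tau(1+\tau)}$ and $\frac\theta\tau$ to the coefficient of $\zeta^2$. Their sum is $\frac\theta{1+\tau}$, as it should be.
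\end{rem}

\subsection{Moment formula and the discrete model}

Until Section \ref{sec:gen}, $\zeta$ is a formal variable. Statements about analyticity, poles and limits apply to each coefficient separately.

We first describe the series which results from doing the $\lambda$ integrals in \eqref{eq:fred}. Let $S$ be the union of the circles $|u|=\theta^n$, $n\ge1$, and let $y$ also denote the function $u/|u|$ on $S$. For $n\ge0$ put
\[W_n(y)=\zeta^n\theta^{n(n-1)/2}(1-\tau)^n\frac{(-\theta^{-n}y;\tau)_n}{(\tau y^2;\tau)_n},\qquad c_{\sigma,n}=\tfrac12W_n(\sigma).\]
In particular $c_{\sigma,0}=\frac12$, and $c_{-,n}=0$ for even $n\ge2$. For $u=\sigma\theta^n$ and $u'=\sigma'\theta^{n'}$ put
\[\epsilon(u,u')=(-\sigma\sigma')^{n\wedge n'}\sgn(u'-u)=(-\sigma\sigma')^{n\wedge n'+1}\sgn(\sigma'n'-\sigma n).\]
For smooth functions $\phi,\chi$ on $S$ define
\begin{align}
c(\phi)&=\sum_{\sigma,\,n\ge1}c_{\sigma,n}\phi(\sigma\theta^n),\notag\\
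A(\phi,\chi)&=\sum_{k\ge1}\frac{(-1)^k}{2\pi\I}\,\pv_{|y|=1}\frac{dy}{1-y^2}\,W_k(y)W_k(1/y)\,\phi(\theta^ky)\chi(\theta^k/y)\label{eq:A}\\
&\quad+\sum_{\sigma,\sigma'}\sum_{n,n'\ge1}\epsilon(\sigma\theta^n,\sigma'\theta^{n'})\,c_{\sigma,n}c_{\sigma',n'}\,\phi(\sigma\theta^n)\chi(\sigma'\theta^{n'}).\notag
\end{align}
By a \emph{$k$-form} we mean a power series in $\zeta$ whose coefficients are antisymmetric, compactly supported distributions on $S^k$. Thus $c$ is a $1$-form and $A$ is a $2$-form. The exterior product of a $k$-form and an $l$-form is given on antisymmetric test functions by $\alpha\wedge\alpha'=\binom{k+l}k\,\alpha\otimes\alpha'$. For a sum $\alpha=\sum_k\alpha_k$ of $k$-forms with $\alpha_k=O(\zeta^k)$, and a smooth function $g$ on $S$, let
\[\langle\alpha\rangle_g=\sum_{k\ge0}\frac1{k!}\,\alpha_k\Big(\Delta_k(u_1,\dots,u_k)\prod_{i=1}^kg(u_i)\Big).\]
The series we need is
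\[T[g]=\langle\Omega\rangle_g,\qquad\Omega=e^A\wedge(1+c).\]
We write $T_\zeta$ when the variable matters. Since $c$ and $A$ are unchanged when their arguments are multiplied by $y^2$, and $W_n$ has degree $n$ in $\zeta$,
\begin{equation}\label{eq:shift}
T[y^2g]=T[g],\qquad T_\zeta[u^{\pm1}g]=T_{\theta^{\pm1}\zeta}[yg].
\end{equation}

The discrete model lives on paths $H(0),\dots,H(2n)$ with increments $\pm1$, and has parameters $z_1,\dots,z_n\in[0,1]$. Put
\[b(z)=\frac{1-z}{1-\tau z},\qquad\nu(z)=\frac{\tau z(1-z)}{1-\tau z^2},\qquad\text{so that}\quad1-\nu(z)=\frac{1-\tau z}{1-\tau z^2}.\]
Initially $H(2i)=-1$ for all $i$. The values $H(2i-1)$ are independent, equal to $-2$ with probability $\nu(z_i)$ and to $0$ otherwise. The update $R_k(z)$ flips a valley at $k$ with probability $b(z)$ and a peak at $k$ with probability $\tau b(z)$. We apply $R_{i+j-1}(z_iz_j)$ for all $1\le i<j\le n$, in increasing order of $j-i$; updates with the same $j-i$ commute.

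Let $H_{i,j}$ be the height at $i+j-1$ just after update $(i,j)$. Let $H_{i,i}$ be the initial value of $H(2i-1)$, and let $H_{i+1,i}=-1$. Update $(i,j)$ then acts on the height $H_{i+1,j-1}$, whose left and right neighbours are $H_{i,j-1}$ and $H_{i+1,j}$. The final height at the centre is $H_{1,n}$.

\begin{thm}\label{thm:moments}
The following hold as power series in $\zeta$, that is, moment by moment. For every $n\ge0$,
\begin{equation}\label{eq:discrete}
\ee\Big[\exp_\tau\big(\zeta\theta^{H_{1,n}}\big)\Big]=T\Big[y^{n+1}\prod_{i=1}^n\frac{u+z_i}{1+z_iu}\Big].
\end{equation}
For flat ASEP,
\begin{equation}\label{eq:moments}
\ee\Big[\exp_\tau\big(\zeta\theta^{h(t,x)}\big)\Big]=T\big[y^xe^{-\gamma t\kappa(u)}\big].
\end{equation}
\end{thm}

\section{Moment formula: pole structure}\label{sec:poles}

In this section $g=u^\ell\prod_jQ_{-z_j}(u)$ is a finite product with $\ell\ge0$ and distinct $z_j\in(\theta,1)$. It satisfies $g(1/u)=1/g(u)$ and $g(1)=1$. Let
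\[G(v)=T[gQ_v],\qquad\Phi=gG,\qquad r_{\sigma,n}=(\tau^{-n}-1)c_{\sigma,n}.\]
The function $G$ is holomorphic in $|v|<1/\theta$. Our goal is the following.

\begin{prop}\label{prop:poles}
$G$ extends to a rational function whose poles are simple and lie among $\pm1/\theta$ and the points $-1/(\tau z_j)$. Moreover
\[G(\infty)=T[g/u],\qquad\Res_{v=\sigma/\theta}G(v)=r_{\sigma,1}\,g(\sigma\theta)\,T[yg].\]
\end{prop}

\subsection{A linear equation}

Write $\Te=\langle e^A\rangle_g$ for the part of $T[g]$ coming from forms of even degree.

\begin{lem}\label{lem:GLM}
For $|v|<1/\theta$ and for $v=\infty$,
\begin{equation}\label{eq:GLM}
T[gQ_v]=\Te\big(1+c(gQ_v)\big)+A(gQ_v,\Phi).
\end{equation}
Furthermore,
\begin{equation}\label{eq:two}
G(1)=\Te-c(\Phi),\qquad T[yg]=\Te+c(y\Phi).
\end{equation}
\end{lem}

\begin{proof}
Since $\Delta_{k+1}(v,\vec u)=\Delta_k(\vec u)\prod_iQ_v(u_i)$, every $1$-form $\alpha$ satisfies
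\begin{equation}\label{eq:insert}
\langle\alpha\wedge\Omega\rangle_g=\alpha(\Phi).
\end{equation}
Expanding the Pfaffian \eqref{eq:schur} for $\Delta_{k+1}(v,\vec u)$ along its first row gives
\[\Delta_k(\vec u)\prod_iQ_v(u_i)=\mathbf 1_{k\text{ even}}\,\Delta_k(\vec u)+\sum_i(-1)^{i-1}Q_v(u_i)\,\Delta_{k-1}(u_1,\dots,\widehat{u_i},\dots,u_k).\]
Hence $T[gQ_v]=\Te+\langle\iota_\phi\Omega\rangle_g$, where $\iota_\phi$ inserts $\phi=gQ_v$ as the first argument. Now $\iota_\phi\Omega=A(\phi,\cdot)\wedge\Omega+c(\phi)e^A$, so \eqref{eq:insert} gives \eqref{eq:GLM}.

Next, $Q_1=-1$ gives $G(1)=\langle e^A\wedge(1-c)\rangle_g=\Te-\langle c\wedge\Omega\rangle_g$, which is the first identity in \eqref{eq:two}. For the second, let $c'(\phi)=c(y\phi)$. Multiplying both arguments of $A$ by $y$ leaves the integrals in \eqref{eq:A} unchanged and replaces $\epsilon$ by $\sigma\sigma'\epsilon$. As $\epsilon=\sigma'$ whenever $\sigma\ne\sigma'$, we have $\sigma\sigma'\epsilon=\epsilon+\sigma-\sigma'$. So $A$ is replaced by $A+c'\wedge c$, and $\Omega$ by
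\[e^A\wedge(1+c'\wedge c)\wedge(1+c')=e^A+c'\wedge\Omega.\]
Apply \eqref{eq:insert} once more.
\end{proof}

\subsection{Contour deformation}

All the weights in $A$ are generated by one rational function. Let
\[d(v)=\frac{\zeta^2(1-\tau)^2\,v(1+v)}{\theta\,(1-\tau v)(1-\tau v^2)},\qquad
D_k(v)=\prod_{j=0}^{k-1}d(\tau^jv)=\zeta^{2k}(1-\tau)^{2k}\theta^{k^2-2k}v^k\frac{(-v;\tau)_k(-\tau v;\tau)_k}{(\tau v^2;\tau)_{2k}}.\]
The poles of $D_k$ are simple and lie among the points $\sigma\theta^{-n}$, $1\le n\le2k$.

\begin{lem}\label{lem:d}
We have
\begin{align}
c_{\sigma,n+2}&=d(\sigma\theta^n)\,c_{\sigma,n}&&(n\ge0),\label{eq:a}\\
\tau\,r_{\sigma,n}&=d(\sigma\theta^{-n})\,r_{\sigma,n-2}&&(n\ge3),\label{eq:b}\\
\Res_{v=\sigma\theta^{-n}}D_k(v)&=2\sigma(-1)^n\,r_{\sigma,n}\,c_{\sigma,2k-n}&&(1\le n\le2k).\label{eq:c}
\end{align}
\end{lem}

\begin{proof}
By definition, $c_{\sigma,n+2}$ is $c_{\sigma,n}$ times
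\[\zeta^2(1-\tau)^2\theta^{2n+1}\frac{(1+\sigma\theta^{-n-2})(1+\sigma\theta^n)}{(1-\tau^{n+1})(1-\tau^{n+2})}=d(\sigma\theta^n).\]
This is \eqref{eq:a}. To get \eqref{eq:b}, combine it with the identity $(v^{-2}-1)\,d(\frac1{\tau v})=\tau\big((\tau v)^{-2}-1\big)d(v)$ at $v=\sigma\theta^{n-2}$.

For $k=1$, \eqref{eq:c} follows from $c_{\sigma,1}=\frac\zeta2(1+\sigma/\theta)$, $c_{+,2}=\zeta^2/\theta$, $c_{-,2}=0$ and
\[\Res_{v=\sigma/\theta}d(v)=-\frac{\sigma\zeta^2(1-\tau)(1+\sigma/\theta)^2}{2\tau},\qquad\Res_{v=1/\tau}d(v)=\frac{\zeta^2(\tau^{-2}-1)}\theta.\]
For $k>1$ use $D_k(v)=d(v)D_{k-1}(\tau v)$. If $n\le2$, only the first factor can be singular, and \eqref{eq:a} evaluates the second. If $n\ge3$, only the second can be singular, and \eqref{eq:b} completes the induction on $k$.
\end{proof}

Moving all the circles in \eqref{eq:A} to a common one turns the discrete part of $A$ into a form of rank two.

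\begin{lem}\label{lem:contour}
Let $1<\rho<1/\theta$, and let $\phi,\chi$ be holomorphic on $0<|u|\le1/\rho$. Then
\begin{multline*}
A(\phi,\chi)=\sum_{k\ge1}\frac1{2\pi\I}\oint_{|w|=\rho}\frac{dw}{w^2-1}\,D_k(w)\,\phi(1/w)\chi(\tau^kw)\\
+\sum_{\sigma,\sigma'}\sum_{n,n'\ge1}\sigma'(-\sigma\sigma')^{n'}c_{\sigma,n}c_{\sigma',n'}\,\phi(\sigma\theta^n)\chi(\sigma'\theta^{n'}).
\end{multline*}
\end{lem}

\begin{proof}
In the $k$th integral of \eqref{eq:A} substitute $y=\theta^{-k}/w$. With both circles counterclockwise, $dy/(1-y^2)$ becomes $\theta^kdw/(\tau^kw^2-1)$. The reversal formula $(\tau^{1-k}/a;\tau)_k=(-a)^{-k}\tau^{-k(k-1)/2}(a;\tau)_k$ gives
\[W_k(y)W_k(1/y)=(-1)^k\zeta^{2k}(1-\tau)^{2k}\theta^{k^2-3k}w^k\frac{(-w;\tau)_k(-\tau w;\tau)_k}{(w^2;\tau)_k(\tau^{k+1}w^2;\tau)_k}.\]
We thus obtain the stated integral, taken as a principal value over $|w|=\theta^{-k}$.

Shrink this circle to $|w|=\rho$. We collect the residues at $\sigma\theta^{-n}$ for $1\le n<k$, and half of those for $n=k$. By \eqref{eq:c} the residue is
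\[2\sigma(-1)^nc_{\sigma,n}c_{\sigma,n'}\,\phi(\sigma\theta^n)\chi(\sigma\theta^{n'}),\qquad n'=2k-n.\]
So $\epsilon$ is changed exactly when $\sigma=\sigma'$ and $n'-n\in\{0,2,4,\dots\}$. If $n'>n$ it goes from $-\sigma(-1)^n$ to $\sigma(-1)^n$, and if $n'=n$ it goes from $0$ to $\sigma(-1)^n$. The new value is $\sigma'(-\sigma\sigma')^{n'}$. In the remaining cases ($n'<n$; $\sigma\ne\sigma'$; $\sigma=\sigma'$ with $n'-n$ odd and positive) $\epsilon$ already has this value.
\end{proof}

\subsection{Cancellation of the poles}

\begin{proof}[Proof of Proposition \ref{prop:poles}]
For $|v|<1/\theta$ let $\Psi(v)=\sum_{k\ge0}D_k(v)\Phi(\tau^kv)$. Its only possible poles in this disc are the simple poles $-1/z_j$ of $g$, and $\Psi/g$ is holomorphic on $1<|v|<1/\theta$. The sum telescopes:
\begin{equation}\label{eq:tele}
\Phi(v)=\Psi(v)-d(v)\Psi(\tau v).
\end{equation}

\emph{Step 1: continuation of $\Psi$.} Put
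\[\Gamma_\sigma=\Te+\sum_{\sigma',\,n'\ge1}\sigma'(-\sigma\sigma')^{n'}c_{\sigma',n'}\Phi(\sigma'\theta^{n'}).\]
By Lemmas \ref{lem:GLM} and \ref{lem:contour}, for $|v|<\rho$ and for $v=\infty$ the series $T[gQ_v]$ equals
\[U_\rho(v):=\Te+\sum_{\sigma,\,n\ge1}\Gamma_\sigma c_{\sigma,n}\,(gQ_v)(\sigma\theta^n)+\frac1{2\pi\I}\oint_{|w|=\rho}\frac{dw}{w^2-1}\,\frac{1-vw}{w-v}\Big(\frac{\Psi(w)}{g(w)}-G(w)\Big).\]
Take $1<\rho'<|v|<\rho$ and shrink the contour to $|w|=\rho'$. The residue at $w=v$ is $G(v)-\Psi(v)/g(v)$, so $G(v)=U_\rho(v)$ becomes
\[\Psi(v)=g(v)\,U_{\rho'}(v).\]
The function $U_{\rho'}$ is meromorphic on $|v|>\rho'$, and its value at infinity is $T[g/u]$. Its poles come from the explicit sum, and $Q_v(u)$ has residue $u^{-2}-1$ at $v=1/u$. Thus $\Psi$ is rational, and besides the $-1/z_j$ its only possible poles in $\cc$ are simple ones at $\sigma\theta^{-n}$, $n\ge1$. Since $g(1/u)g(u)=1$,
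\[\Res_{v=\sigma\theta^{-n}}\Psi(v)=\Gamma_\sigma r_{\sigma,n}.\]

\emph{Step 2: the poles of $G$.} By \eqref{eq:tele}, $G=\Phi/g$ is rational. At infinity $d(v)\to0$ and $g(\tau v)/g(v)$ is bounded, so $G(\infty)=T[g/u]$. We know that $G$ has no poles in $|v|<1/\theta$. In the rest of $\cc$ the function $g$ has no zeros or poles, so it suffices to examine $\Phi$ there. By \eqref{eq:tele} its poles are simple and lie among the points $-1/(\tau z_j)$ and $\sigma\theta^{-n}$.

For $n\ge3$, the residue of $\Phi$ at $\sigma\theta^{-n}$ is $\Gamma_\sigma\big(r_{\sigma,n}-\tau^{-1}d(\sigma\theta^{-n})r_{\sigma,n-2}\big)$, which vanishes by \eqref{eq:b}. For $n=1,2$, by \eqref{eq:c} with $k=1$ and by \eqref{eq:a}, it is
\begin{equation}\label{eq:res12}
r_{\sigma,n}\Big[\Gamma_\sigma-2\sigma(-1)^n\sum_{k\ge0}c_{\sigma,2-n+2k}\,\Phi(\sigma\theta^{2-n+2k})\Big].
\end{equation}
Let $E$ be the sum of $c_{+,m}\Phi(\theta^m)$ over even $m\ge2$, and let $O_\sigma$ be the sum of $c_{\sigma,m}\Phi(\sigma\theta^m)$ over odd $m\ge1$. Then
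\[c(\Phi)=E+O_++O_-,\qquad c(y\Phi)=E+O_+-O_-,\qquad\Gamma_\sigma=\Te+E-\sigma(O_++O_-).\]
For $n=2$ and $\sigma=-1$, \eqref{eq:res12} vanishes because $r_{-,2}=0$. For $n=2$ and $\sigma=1$ the bracket is
\[\Gamma_+-G(1)-2E=\Te-c(\Phi)-G(1)=0\]
by \eqref{eq:two}. For $n=1$ the bracket is $\Gamma_\sigma+2\sigma O_\sigma=\Te+c(y\Phi)=T[yg]$, again by \eqref{eq:two}. Dividing by $g(\sigma/\theta)=1/g(\sigma\theta)$ gives the stated residue of $G$.
\end{proof}

\section{Moment formula: interpolation}\label{sec:interp}

Denote the left and right sides of \eqref{eq:discrete} by $M_n$ and $T_n$. We regard $M_n$ as a rational function of $z_1,\dots,z_n$, allowing weights outside $[0,1]$. Let $\Pi_n=\prod_{1\le i\le j\le n}(1-\tau z_iz_j)$.

\begin{prop}\label{prop:IK}
Both $Z_n=M_n$ and $Z_n=T_n$ have the following properties.
\begin{enumerate}
\item[(a)] $\Pi_nZ_n$ is a symmetric polynomial of degree at most $n+1$ in each variable.
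\item[(b)] At $z_n=0$ and at $z_n=\infty$, $Z_n$ equals $Z_{n-1}(z_1,\dots,z_{n-1})$ with $\zeta$ replaced by $\theta\zeta$ and by $\zeta/\theta$, respectively.
\item[(c)] If $n\ge2$ and $z_1z_n=1$, then $Z_n=Z_{n-2}(z_2,\dots,z_{n-1})$.
\item[(d)] If $n\ge2$, then $Z_n(z_1,\dots,z_{n-1},1)$ has no pole along $z_{n-1}=1/\tau$.
\end{enumerate}
\end{prop}

\subsection{The Pfaffian side}

\begin{proof}[Proof of Proposition \ref{prop:IK} for $T_n$]
For any $\ell\ge0$, the function $\Pi_nT[y^\ell\prod_iQ_{-z_i}]$ is symmetric and holomorphic in the polydisc $|z_i|<1/\theta$. By \eqref{eq:shift} and Proposition \ref{prop:poles}, it is a polynomial in $z_n$ of degree at most $n+1$ whenever the other variables are distinct points of $(\theta,1)$. Its Taylor coefficients in $z_n$ of higher order therefore vanish identically, and symmetry gives (a), for every $\ell$.

Property (b) follows from $Q_0=u$, the formula $G(\infty)=T[g/u]$, and \eqref{eq:shift}. Property (c) follows from $Q_{-z}Q_{-1/z}=1$ for $\theta<|z|<1/\theta$. Finally $Q_{-1}=1$, so $T_n$ at $z_n=1$ is $T[y^{n+1}\prod_{i<n}Q_{-z_i}]$. Its denominator divides $\Pi_{n-1}$, which gives (d).
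\end{proof}

\subsection{The six-vertex side}

The $R_k(z)$, acting on signed measures on paths, are the stochastic six-vertex $R$-matrices. They commute when their indices differ by at least $2$, and they satisfy the standard inversion and Yang--Baxter relations (see \cite{Jim,GGMW})
\begin{equation}\label{eq:YB}
R_k(z)R_k(1/z)=I,\qquad R_k(z)R_{k+1}(zw)R_k(w)=R_{k+1}(w)R_k(zw)R_{k+1}(z).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:IK} for $M_n$]
(b) At $z_n=0$ we have $\nu(z_n)=0$, so $H_{n,n}=H_{n,n-1}+1$. Suppose that $H_{i+1,n}=H_{i+1,n-1}+1$. Then update $(i,n)$ sees either an increasing stretch, which it leaves alone, or a valley, which it flips since $b(0)=1$. In both cases $H_{i,n}=H_{i,n-1}+1$. Hence $H_{1,n}=H_{1,n-1}+1$. At $z_n=\infty$ we have $\nu=\tau b=1$, and the mirror argument gives $H_{1,n}=H_{1,n-1}-1$.

(c) Since $b(1)=0$, the last update does nothing, and $H_{1,n}=H_{2,n-1}$.

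(d) At $z_n=1$ we have $H_{n,n}=0$, and only the weights of update $(n-1,n)$ can be singular along $z_{n-1}=1/\tau$. This update has a choice to make only if $H_{n-1,n-1}=0$. That event has weight $(1-\tau z_{n-1})/(1-\tau z_{n-1}^2)$, which cancels the pole.

(a) The degree bound is clear from the weights, so it remains to prove symmetry. Give steps $2i-1$ and $2i$ of the path the labels $1/z_i$ and $z_i$. Whenever we exchange the labels $a,a'$ of steps $k,k+1$, we apply $R_k(a/a')$. By \eqref{eq:YB} and the Coxeter presentation of the symmetric group, the operator attached to a sequence of exchanges depends only on the resulting permutation.

Our dynamics is such a sequence, and it brings the labels $1/z_1,\dots,1/z_n$ to the first $n$ steps. Further exchanges at $k\ne n$ do not affect the law of $H(n)$. So \emph{any} sequence bringing these labels to the first $n$ steps, in any order, computes $M_n$.

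Consider two adjacent parameters $z,w$, and number the corresponding positions $0,\dots,4$. Let $P_{z,w}$ be the initial law there. It suffices to check the reflection equation
\begin{equation}\label{eq:refl}
R_1(w/z)R_2(zw)P_{z,w}=R_3(w/z)R_2(zw)P_{w,z},
\end{equation}
because both sides carry the labels $(1/w,1/z,z,w)$ and can be continued by the same exchanges.

If $R_2$ flips, then $R_1$ and $R_3$ act trivially and the weight is symmetric in $z,w$. Otherwise record by two signs whether positions $1$ and $3$ are peaks ($+$) or valleys ($-$). With $k_+(z)=1-\tau z$ and $k_-(z)=\tau z(1-z)$, the weights under $R_2(zw)P_{z,w}$ are, up to a symmetric factor,
\begin{align*}
N_{++}&=k_+(z)k_+(w)(1-b(zw)),&N_{+-}&=k_+(z)k_-(w),\\
N_{--}&=k_-(z)k_-(w)(1-\tau b(zw)),&N_{-+}&=k_-(z)k_+(w).
\end{align*}
Exchanging $z$ and $w$ transposes this matrix, so the two sides of \eqref{eq:refl} are transposes of each other. Only one equation remains:
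\[(1-\tau b')N_{+-}+b'N_{--}=\tau b'N_{++}+(1-b')N_{-+},\qquad b'=b(w/z).\]
After clearing denominators and common factors it reads
\[(1-\tau zw)\big[(1-\tau z)(1-w)-(1-z)(1-\tau w)\big]=(z-w)\big[(1-\tau z)(1-\tau w)-\tau(1-z)(1-w)\big].\]
Both sides equal $(1-\tau)(z-w)(1-\tau zw)$.
\end{proof}

\subsection{Identification and the ASEP limit}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Write $T_0=T[y]=f(\zeta)$. Proposition \ref{prop:poles} with $g=1$ gives the partial fraction expansion of $T_1(z)=G(-z)$:
\[T_1(z)=f(\zeta/\theta)-f(\zeta)\sum_\sigma\frac{r_{\sigma,1}}{z+\sigma/\theta}=f(\zeta/\theta)+(1-\tau^{-1})\,\zeta f(\zeta)\,(1-\nu(z)).\]
Since $T_1(0)=f(\theta\zeta)$, we get $f(\theta\zeta)-f(\zeta/\theta)=(1-\tau^{-1})\zeta f(\zeta)$. The coefficients of $f$ thus satisfy $f_0=1$ and $f_m=\theta^{m-2}\frac{1-\tau}{1-\tau^m}f_{m-1}$. Hence $T_0=\exp_\tau(\zeta/\theta)=M_0$, and
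\[T_1(z)=\nu(z)f(\zeta/\theta)+(1-\nu(z))f(\theta\zeta)=M_1(z).\]

Let $n\ge2$, and assume \eqref{eq:discrete} for smaller $n$. By Proposition \ref{prop:IK}(a)--(c), the symmetric polynomial $\Pi_n(M_n-T_n)$ has degree at most $n$ in each variable and is divisible by every $z_i$ and every $1-z_iz_j$, $i<j$. Counting degrees,
\[M_n-T_n=C\,\Pi_n^{-1}\prod_iz_i\prod_{i<j}(1-z_iz_j)\]
with $C$ independent of the $z_i$. Unless $C=0$, the right side at $z_n=1$ has a pole along $z_{n-1}=1/\tau$, contrary to (d). This proves \eqref{eq:discrete}.

Now take $z_i=z=1-\gamma t/n$ for all $i$, and let $n\to\infty$ with $n+1\equiv x\pmod2$. We have $\big(\frac{u+z}{1+zu}\big)^n\to e^{-\gamma t\kappa(u)}$ locally uniformly in the unit disc. So the right side of \eqref{eq:discrete} converges to that of \eqref{eq:moments}.

For the left side, identify position $k$ with site $k-n+x$, and perform update $(i,j)$ at time $(j-i)t/n$. Realize each update by a clock which rings with probability $b(z^2)=2qt/n+O(n^{-2})$. At a ring a valley flips, and a peak flips with probability $\tau$. ASEP is constructed by the same rule from independent Poisson clocks of rate $q$.

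In a fixed window of sites, the initial data is flat with probability $1-O(1/n)$. Each site is updated at intervals $2t/n$ until time $t-O(1/n)$, so the rings in the window converge to those Poisson clocks. Almost surely there are sites on both sides of $x$ whose Poisson clocks do not ring in $[0,t]$. The height $h(t,x)$ is determined by the order of the finitely many rings between two such sites and by the associated coin tosses. Hence $H_{1,n}\to h(t,x)$ in law.

Finally, $|H_{1,n}|$ is at most $2$ plus twice the number of rings at $x$. This number is binomial with bounded mean, so all its exponential moments are bounded in $n$. Therefore $\ee[\theta^{mH_{1,n}}]\to\ee[\theta^{mh(t,x)}]$ for every $m$, and \eqref{eq:moments} follows.
\end{proof}

\section{Generating function}\label{sec:gen}

Now $\zeta$ is a complex number. Constants $C$ may change from line to line, and are uniform for bounded $\zeta$. Put
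\[g=y^xe^{-\gamma t\kappa(u)},\qquad e_\lambda(u)=g(u)\,\kappa(u)e^{-\lambda\kappa(u)}.\]

\begin{lem}\label{lem:kernel}
We have $K_{1,1}(\lambda_1,\lambda_2)=-2A(e_{\lambda_1},e_{\lambda_2})$ and $K_{1,2}(\lambda_1,\lambda_2)=-c(e_{\lambda_1})$. These are entire in $\zeta$, and for some $\delta>0$ they are bounded by $Ce^{-\delta(\lambda_1+\lambda_2)}$ and $Ce^{-\delta\lambda_1}$, respectively.
\end{lem}

\begin{proof}
Let $\theta^{1/4}\le|y|\le\theta^{-1/4}$ and $s=a+\I a'$ with $a\ge\frac12$. Then $|\theta^sy^{\pm1}|\le\theta^{1/4}$, so $\kappa(\theta^sy^{\pm1})$ is bounded and has real part at least $\delta=\kappa(\theta^{1/4})$. Also
\begin{equation}\label{eq:time}
\frac1{1+\theta^{-s}y}-\frac1{1+\theta^sy}=-\frac{\kappa(\theta^sy)+\kappa(\theta^s/y)}2,
\end{equation}
and $|(-\theta^{-s}y;\tau)_\infty|\le\prod_{j\ge0}(1+\theta^{2j-a-1/4})\le C^a\tau^{-a^2/8}$. Thus $\psi$ is holomorphic in this region, and
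\[|\psi(s,\lambda,y)|\le C^a\tau^{-(\beta+\frac18)a^2}\tau^{\beta a'^2}e^{\pi|a'|-\delta\lambda}.\]
We may therefore move the contour defining $\check\psi$ to any line $\Re s=a\ge\frac12$. For $m\ge1$, use $a=m-\frac12$ when $\omega>0$ and $a=m+\frac12$ when $\omega<0$. This gives the bound below, and Fourier inversion on $\Re s=m$ gives the identity:
\[\int_\rr d\omega\,e^{-m\omega}|\check\psi(\omega,\lambda,y)|\le C^m\tau^{-(\beta+\frac18)m^2}e^{-\delta\lambda},\qquad\int_\rr d\omega\,e^{-m\omega}\check\psi(\omega,\lambda,y)=\psi(m,\lambda,y).\]

The principal value in $K_{1,1}$ is the average of the integrals over $|y|=\theta^{\pm1/4}$, where $1/(\tau y^{\pm2};\tau)_m$ is bounded. In the series $F_1,F_2,F_3$, each factor $e^{-m\omega}$ comes with a weight at most $C^m\tau^{(\frac14+\beta)m^2}$. So all sums and integrals converge absolutely, with the stated bounds, and we may integrate in $\omega$ term by term. This replaces $e^{-m\omega}\check\psi$ by $\psi(m,\lambda,y)$, and
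\[(-1)^m\frac{(1-\tau)^m\tau^{(\frac14+\beta)m^2-\frac14m}}{(\tau y^2;\tau)_m}\,\psi(m,\lambda,y)=W_m(y)\,e_\lambda(\theta^my)\,e^{\frac12\gamma t[\kappa(\theta^my)-\kappa(\theta^m/y)]}\]
for $|y|=1$, by \eqref{eq:time}. The last exponential equals $1$ at $y=\pm1$, and it cancels between $y$ and $1/y$. Comparison with \eqref{eq:A} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:kernel} and Hadamard's inequality, the $k$th Pfaffian in \eqref{eq:fred} is at most $C^kk^{k/2}e^{-\delta\sum_i\lambda_i}$ in modulus. So \eqref{eq:fred} converges absolutely and locally uniformly in $\zeta$. It is an entire function, whose Taylor series can be computed term by term.

The integrand is symmetric, so we drop the $1/k!$ and integrate over $\lambda_1<\dots<\lambda_k$. In this region
\begin{equation}\label{eq:block}
(-1)^k\pf\big[K(\lambda_i,\lambda_j)\big]_{i,j=1}^k=\Omega_k(e_{\lambda_1}\otimes\dots\otimes e_{\lambda_k}).
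\end{equation}
To see this, take anticommuting variables $\xi_i,\eta_i$ and set
\[\alpha=\sum_{i<j}A(e_{\lambda_i},e_{\lambda_j})\xi_i\xi_j,\qquad\xi=\sum_ic(e_{\lambda_i})\xi_i,\qquad\varepsilon=\sum_{i<j}\eta_i\eta_j,\qquad\eta=\sum_i\eta_i.\]
By Lemma \ref{lem:kernel}, the Pfaffian is the coefficient of $\xi_1\eta_1\cdots\xi_k\eta_k$ in $e^{-2\alpha}(1-\xi\eta)e^{\varepsilon/2}$. The top coefficient of $e^\alpha(1+\xi)$ is the right side of \eqref{eq:block}. That of $e^\varepsilon(1+\eta)=(1+\eta_1)\cdots(1+\eta_k)$ is $1$. The factors $-2$ and $\frac12$ produce $(-1)^{\lfloor k/2\rfloor}$, which cancels the sign $(-1)^{k(k-1)/2}$ from reordering the variables. The term $-\xi\eta$ is used exactly when $k$ is odd. This proves \eqref{eq:block}.

As $\Omega_k$ is antisymmetric, we may replace its argument in \eqref{eq:block} by $\frac1{k!}\det[e_{\lambda_j}(u_i)]$. For $f_i(\lambda)=\kappa(u_i)e^{-\lambda\kappa(u_i)}$, the entries in \eqref{eq:bruijn} are $Q_{u_i}(u_j)$ and the border entries are $1$. So \eqref{eq:schur} gives
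\[\int_{0<\lambda_1<\dots<\lambda_k}d\vec\lambda\,\det[e_{\lambda_j}(u_i)]_{i,j=1}^k=\Delta_k(\vec u)\prod_ig(u_i).\]
This integral converges with all its derivatives on each torus in $S^k$, so it commutes with each coefficient of $\Omega_k$. The Taylor series of $\pf[J-K]$ is therefore $T[g]$, which by \eqref{eq:moments} is
\[\sum_{m\ge0}\frac{\theta^{m(m-1)/2}}{m_\tau!}\,\ee\big[\theta^{mh(t,x)}\big]\,\zeta^m.\]
Being the Taylor series of an entire function, it converges absolutely for every $\zeta$. Since $\theta^{mh(t,x)}>0$, Fubini's theorem lets us sum inside the expectation, and \eqref{eq:main} follows.
\end{proof}

\end{document}
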